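\documentclass[a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}

\def\Rset{\mathbb{R}}
\def\one{\mathbf{1}}
\def\us{\underline{s}}
\def\bs{\bar{s}}
\def\proof{\noindent{\em Proof.} }
\def\qed{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{Minimal-time bioremediation of water resources without the quasi-steady-state approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\em Abstract.}
This paper deals with the minimal-time treatment of a water resource made of $N$ patches, coupled by diffusion and connected to one small bioreactor. The known optimal strategies assume that the bioreactor is at quasi-steady state. We keep its dynamics and show that, for $N\geq 2$, this assumption can give the wrong answer, however small the bioreactor is. On any network, keeping the resource homogeneous is locally optimal when the spectral gap of the diffusion is above an explicit value, and is not optimal when it is below. For two patches, the known feedback is asymptotically optimal under strong diffusion, but not under weak diffusion. The gain is unbounded: the best network of $N$ patches reaches a small threshold $\us$ in a time of order $\us^{-1/(2^N-1)}$, up to a logarithmic factor, whereas quasi-steady-state strategies need a time of order $\us^{-1}$.

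\section{Introduction}

A polluted lake or basin can be treated without being drained or seeded with micro-organisms. Its water is circulated through a side bioreactor, separated from the biomass, and sent back. The operator then looks for the flow rates that bring the pollutant concentration under a threshold $\us$ as soon as possible.

This problem was formulated by Gajardo, Harmand, Ram\'irez and Rapaport \cite{GHRR11}, who solved it for a perfectly mixed resource and for two compartments in series. A dead zone was added in \cite{GRRR12}. Ram\'irez, Rapaport and Riquelme \cite{RRR16} considered two patches with one pump each. They proved that one should treat the more polluted patch until the concentrations are equal, and keep them equal afterwards. A controlled recirculation was studied in \cite{RR19}, and a survey is given in \cite{Survey17}.

These syntheses rest on the same reduction. The ratio $\epsilon$ between the volumes of the bioreactor and of the resource being small, the bioreactor is replaced by its steady state. Tikhonov's Theorem justifies this for slowly varying controls, but it does not say that good controls vary slowly. It is proved in \cite{RRR16} that the reduced feedback still drives the full system to the target, and simulations show a treatment time close to the reduced one. To our knowledge, it has remained open whether the full system can do substantially better.

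Two lines of work make the question a serious one:
\begin{itemize}
\item For singularly perturbed control systems, rapidly oscillating controls may beat the reduced problem. This is the reason for the averaging methods of Gaitsgory and Artstein \cite{G92,A02,GR13} and for the effective Hamiltonians of Alvarez and Bardi \cite{AB01}.
\item Periodic operation may improve a bioreactor with a prescribed feed \cite{AL87,BRT20}, which is classically detected by a second variation \cite{BFG73}.
\end{itemize}
We borrow from both. Neither decides the present problem, in which the feed concentrations are the slow state itself. A contrast between them has to be created by the treatment, is eroded by diffusion, and must be removed before the end.

Here we study the full dynamics as $\epsilon\to0$, for any number $N$ of patches and any smooth increasing concave growth function. The reduction turns out to be exact for $N=1$. For $N\geq2$ it is not, because biomass can be grown on the water of one patch and then used on the water of another. We obtain three results.
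\begin{itemize}
\item Let $\lambda$ be the spectral gap of the diffusion, and $\gamma(\sigma)$ the best steady removal rate for a feed concentration $\sigma$. The homogeneous treatment is locally optimal if $\lambda>\frac32\gamma\gamma''/\gamma'$ along its path. If the opposite inequality holds somewhere, it is strictly better to make the resource heterogeneous on purpose (Theorem \ref{th_gap}).
\item For two polluted patches, the synthesis of \cite{RRR16} is asymptotically optimal among all controls when the diffusion is strong. When the diffusion is weak, it is not, whatever the initial concentrations above the threshold (Theorem \ref{th_two}).
\item For weak diffusion, we determine the minimal time for all volumes, up to a logarithmic factor (Theorem \ref{th_order}). The best choice of volumes replaces the order $\us^{-1}$ of the reduced problem by $\us^{-1/3}$ with two patches, $\us^{-1/7}$ with three, and $\us^{-1/(2^N-1)}$ in general. These exponents are sharp (Corollary \ref{cor_design}).
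\end{itemize}

Section \ref{sec_def} sets the model and two averaging lemmas, which are proved in the Appendix. Section \ref{sec_fast} estimates what the bioreactor can achieve when the resource is frozen. The optimality of the quasi-steady-state strategy is examined in Section \ref{sec_opt}, and the minimal time for small thresholds in Section \ref{sec_time}. We end with the Monod function and some comments.

\section{Definitions and preliminaries}
\label{sec_def}

We write $|\cdot|$ for the maximum norm and $\one=(1,\dots,1)$. The letters $c$, $C$ denote positive constants that may change from line to line.

The patches have volume fractions $r_i>0$, with $\sum_i r_i=1$, and pollutant concentrations $s=(s_1,\dots,s_N)$. The diffusion coefficients are $d_{ij}=d_{ji}\geq0$, and $(Ds)_i=\sum_jd_{ij}(s_j-s_i)$. The control $u_i\geq0$ is the flow rate of pump $i$ divided by the volume of the bioreactor, and $q=\sum_iu_i$. The substrate $y$ and the biomass $x$ in the bioreactor follow the chemostat equations
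\begin{equation}
\label{fast}
\frac{dy}{dt}=-\mu(y)x+\sum_iu_i(s_i-y),\qquad \frac{dx}{dt}=(\mu(y)-q)x .
\end{equation}
With a dot for the derivative in the slow time $\tau=\epsilon t$, the resource satisfies
\begin{equation}
\label{slow}
r_i\dot s_i=u_i(y-s_i)+(Ds)_i,\qquad i=1,\dots,N .
\end{equation}
For $N=2$, this is the un-reduced system of \cite{RRR16}. The target is ${\cal T}=\{\max_is_i\leq\us\}$, and we fix an upper bound $\bs>\us$ on the concentrations.

\begin{assumption}
$\mu(\cdot)$ is smooth on $\Rset_+$, with $\mu(0)=0$, $\mu'>0$ and $\mu''\leq0$.
\end{assumption}

\begin{assumption}
The initial condition does not depend on $\epsilon$. It satisfies $s\in[0,\bs]^N$, $x>0$ and $(y,x)\in Z=\{y\geq0,\,x\geq0,\,x+y\leq\bs\}$. Admissible controls are measurable and satisfy $q\leq\bar u$, for a given capacity $\bar u\geq\mu(\bs)$.
\end{assumption}

We put
\[
z=x+y,\qquad m=\sum_ir_is_i,\qquad e=s-m\one,\qquad v=\sum_ir_ie_i^2 .
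\]
Then
\begin{equation}
\label{balance}
\frac{dz}{dt}=\sum_iu_i(s_i-z),\qquad \frac{d}{d\tau}(m+\epsilon y)=-\mu(y)x ,
\end{equation}
and $[0,\bs]^N\times Z$ is positively invariant. Let $V_\epsilon$ be the infimum of the slow times at which ${\cal T}$ can be reached from the given initial condition. We study
\[
V^-=\liminf_{\epsilon\to0}V_\epsilon,\qquad V^+=\limsup_{\epsilon\to0}V_\epsilon .
\]

\medskip

We first recall the reduced problem. For $\sigma>0$, the function $y\mapsto\beta(\sigma,y)=\mu(y)(\sigma-y)$ is strictly concave on $[0,\sigma]$. Let $\gamma(\sigma)$ be its maximum, $\hat y(\sigma)$ its maximizer, $\hat x=\sigma-\hat y$ and $k=\hat y'$. With $\mu,\mu',\mu''$ evaluated at $\hat y$, one has
\begin{equation}
\label{identities}
\mu=\mu'\hat x,\qquad k=\frac{\mu'}{2\mu'-\mu''\hat x}>0,\qquad \gamma'=\mu,\qquad \frac{\gamma''}{\gamma}=\frac{k}{\hat x^2}.
\end{equation}
Thus $\gamma$ is smooth, increasing and convex. Moreover, $\mu'(\sigma)\sigma^2/4\leq\gamma(\sigma)\leq\mu'(0)\sigma^2/4$. We shall meet several systems of the form
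\begin{equation}
\label{avg}
r_i\dot s_i=-a_i+(Ds)_i .
\end{equation}
The {\em reduced problem} corresponds to $a_i=\alpha_i\beta(s_i,y)$, where the controls are a probability vector $\alpha$ and a number $y\in[0,\sum_i\alpha_is_i]$. Its minimal time is denoted by $V_{\rm red}$. As in \cite{RRR16}, consider
\[
T(\sigma)=\int_{\us}^{\sigma}\frac{d\xi}{\gamma(\xi)},\qquad W_0(s)=\sum_ir_iT(s_i),
\]
where $T$ is negative below $\us$. Along \eqref{avg},
\begin{equation}
\label{dW0}
\dot W_0=-\sum_i\frac{a_i}{\gamma(s_i)}+{\cal E}(s),\qquad
{\cal E}(s)=\sum_{i<j}d_{ij}(s_i-s_j)\left(\frac1{\gamma(s_j)}-\frac1{\gamma(s_i)}\right)\geq0 .
\end{equation}
In the reduced problem $\dot W_0\geq-1$, so that $V_{\rm red}\geq W_0$. From a homogeneous state $\sigma_0\one$ with $\sigma_0>\us$, equality is obtained with $\alpha=r$ and $y=\hat y(m)$. Hence, on every network,
\begin{equation}
\label{Vred}
V_{\rm red}(\sigma_0\one)=T(\sigma_0),\qquad T(\sigma_0)\sim\frac4{\mu'(0)\us}\quad\mbox{as }\us\to0 .
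\end{equation}
When $D=0$, treating the patches in turn gives $V_{\rm red}=W_0$ on $[\us,\bs]^N$.

\medskip

We now return to the full system. A {\em limit trajectory} is a uniform limit, on a bounded interval of slow time, of the components $s(\cdot)$ of solutions of \eqref{fast}--\eqref{slow} along a sequence $\epsilon\to0$. These components are uniformly Lipschitz continuous. So, when $V^-$ is finite, some limit trajectory is in ${\cal T}$ at time $V^-$. Conversely, if a control is chosen for each $\epsilon$ and all the resulting limit trajectories satisfy $\max_is_i(\tau)<\us$, then $V^+\leq\tau$. By \eqref{balance}, $m$ is non-increasing along limit trajectories.

The {\em frozen system} is \eqref{fast} with $s$ constant. For $p\in\Rset^N$, define the effective Hamiltonian
\begin{equation}
\label{defH}
H(s,p)=\limsup_{\ell\to+\infty}\ \sup\ \frac1\ell\int_0^\ell\sum_ip_iu_i(s_i-y)\,dt ,
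\end{equation}
where the supremum is over the solutions of the frozen system in $Z$ with admissible controls. As a function of $p$, it is convex, positively homogeneous and $\bar u\bs$-Lipschitz.

\begin{lemma}
\label{lem_lower}
At almost every time along a limit trajectory, one has
\[
\sum_ip_ir_i\dot s_i\geq\sum_ip_i(Ds)_i-H(s,p),\qquad\forall p\in\Rset^N .
\]
\end{lemma}

A {\em cycle} at $s$ is a periodic solution of the frozen system in $Z$, with $x>0$, for an admissible control $u\not\equiv0$ with the same period $t_p$. Its {\em removal rates} $a_i(s)$ are the time averages of $u_i(s_i-y)$. A family of cycles indexed by $s$ in a compact set $K\subset[0,\bs]^N$ is {\em continuous} if the period, the initial point and $u(t_p\,\cdot)\in L^1(0,1)$ depend continuously on $s$. To {\em follow} the family means to measure $s$, apply the corresponding control for one period, and repeat.

\begin{lemma}
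\label{lem_follow}
Consider a continuous family of cycles on $K$. Assume that no solution of \eqref{avg} with $a=a(s)$ and $s(0)=s^0\in K$ meets the boundary of $K$, relative to $[0,\bs]^N$, on $[0,\tau_1]$. Take initial conditions of \eqref{fast}--\eqref{slow} in $[0,\bs]^N\times Z$ such that $s(0)\to s^0$ and $\liminf x(0)>0$ as $\epsilon\to0$. Then, for small $\epsilon$, the family can be followed on $[0,\tau_1]$ and $x$ is bounded away from zero uniformly in $\epsilon$. All the limit trajectories solve \eqref{avg}.
\end{lemma}

Both lemmas are of a classical type (see \cite{G92,AB01}). We prove them in the Appendix, because the invariant washout set $x=0$ rules out the usual controllability and stability hypotheses. The bound on $x$ allows us to follow several families in succession.

The simplest family is the {\em steady treatment of patch $i$}, defined for $s_i>0$. Only pump $i$ works, with $u_i=\mu(\hat y(s_i))$, and $a_i=\gamma(s_i)$.

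\section{Study of the fast dynamics}
\label{sec_fast}

At a steady state, $\sum_ia_i/\gamma(s_i)\leq1$. We show that cycles break this bound, with a gain of second order in $e$ whose best coefficient is
\[
\kappa=\frac32\,\frac{\gamma''}{\gamma}.
\]
Define
\[
G(\sigma,y)=\frac1{\mu(y)}-\frac{\sigma-y}{\gamma(\sigma)},\qquad
b=\frac1{\mu(\hat y)\hat x^2}=\frac{\mu'(\hat y)}{\mu(\hat y)^2\hat x}.
\]
The function $G$ is non-negative and vanishes on the curve $y=\hat y(\sigma)$. On this curve, \eqref{identities} gives $\partial_y^2G=(1/\mu)''=b/k$. Therefore, with all the coefficients evaluated at $\sigma$,
\begin{equation}
\label{Gexp}
G(\sigma+f,\hat y+\eta)=\frac b{2k}(\eta-kf)^2+O(|f|^3+|\eta|^3),\qquad \kappa=\frac32\,bk\,\mu(\hat y).
\end{equation}

\begin{lemma}
\label{lem_cycle}
For every $\nu\in(0,1)$, there exist $\delta>0$ and a continuous family of cycles on $\{s\in[0,\bs]^N : m\geq\us/2,\ |e|\leq\delta\}$ whose removal rates are smooth and satisfy
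\[
a_i=r_i\gamma(m)+O(|e|),\qquad \sum_i\frac{a_i}{\gamma(s_i)}\geq1+(1-\nu)\kappa(m)v-C|e|^3 .
\]
\end{lemma}

\proof
We evaluate $\hat y,\hat x,b,k$ at $m$, and parameterize the cycle by the pumped volume $\theta=\int q\,dt$. Split $\Rset/\mathbb{Z}$ into intervals of lengths $r_i$, with indicator functions $\chi_i$. Let $\tilde\chi_i$ be smooth approximations of $\chi_i$ with values in $[0,1]$, and let $\omega>0$. Put
\[
f(\theta)=\sum_ie_i\chi_i(\theta/\omega),\qquad \eta(\theta)=2k\sum_ie_i\tilde\chi_i(\theta/\omega),
\]
and let $\zeta$ be the $\omega$-periodic solution of $\zeta'=f-\zeta$. We write $\langle\cdot\rangle$ for the mean in $\theta$, so that $\langle f\rangle=0$ and $\langle f^2\rangle=v$. The function $\zeta$ has zero mean and takes its values in $[\min e_i,\max e_i]$. Hence $|\zeta'|\leq2|e|$ and $|\zeta|\leq2\omega|e|$. Define
\[
y=\hat y+\eta,\qquad x=\hat x+\zeta-\eta,\qquad \frac1q=\frac{dt}{d\theta}=\frac{1+x'/x}{\mu(y)},\qquad u_i=q\,\chi_i(\theta/\omega).
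\]
For fixed $\omega$ and $\tilde\chi_i$, one has $q=\mu(\hat y)+O(|e|)$, so the control is admissible for small $|e|$. The definition of $q$ is the equation of $x$ in \eqref{fast}, and $z=m+\zeta$ satisfies \eqref{balance}. We have thus a continuous family of cycles. The rates $a_i=\langle\chi_i(\cdot/\omega)(s_i-y)\rangle/\langle1/q\rangle$ are smooth in $s$, and equal $r_i\gamma(m)$ when $e=0$. Furthermore,
\begin{equation}
\label{gain}
\left\langle\frac1q\right\rangle\left(\sum_i\frac{a_i}{\gamma(s_i)}-1\right)=-\langle G(m+f,y)\rangle-\left\langle\frac{x'}{x\,\mu(y)}\right\rangle .
\end{equation}
Since $\langle x'/x\rangle=0$, we may replace $1/\mu(y)$ by $1/\mu(y)-1/\mu(\hat y)$ in the last term. Using \eqref{Gexp} and $\langle\eta\eta'\rangle=0$, the right-hand side becomes
\[
-\frac b{2k}\langle(\eta-kf)^2\rangle+b\langle(f-\zeta)\eta\rangle+O(|e|^3).
\]
If $\eta$ is replaced by $2kf$ and $\zeta$ by $0$, the quadratic part equals $\frac32bkv$. This replacement makes an error of at most $C(\omega+\max_i\|\chi_i-\tilde\chi_i\|_{L^2})v$. We fix $\omega$ and $\tilde\chi_i$ so that the error is at most $\frac32\nu bkv$, and conclude with $\langle1/q\rangle^{-1}=\mu(\hat y)+O(|e|)$.
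\qed

\begin{remark}
The gain comes from the last term of \eqref{gain}, which is proportional to $-\oint d(\log x)/\mu(y)$. The cycle accumulates biomass while the substrate is high, when growth takes little time, and spends it while the substrate is low. Gains given by such an area also occur in the examples of \cite{GR13}.
\end{remark}

We turn to upper bounds on $H$. By \eqref{balance}, the distance from $z$ to $[\min s_i,\max s_i]$ is at most $\bs\exp(-\theta)$ in the frozen system. The times at which $\theta\leq\theta_0$ contribute at most $|p|\bs\theta_0$ to the integral in \eqref{defH}. Consequently, to bound $H$ by a positive number, {\em we may assume that $z$ stays in any prescribed neighborhood of $[\min s_i,\max s_i]$}.

The next lemma shows that no control, of any amplitude or frequency, improves on the coefficient $\kappa$.

\begin{lemma}
\label{lem_calib}
Let $\nu>0$ and $J=(1+\nu)\kappa/\gamma$. There exists $\delta>0$ such that, for $\sigma\in[\us,\bs]$ and $|s-\sigma\one|\leq\delta$,
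\[
H(s,p)\leq1,\qquad\mbox{where}\quad p_i=\frac1{\gamma(s_i)}-J(\sigma)(s_i-\sigma)^2 .
\]
\end{lemma}

\proof
The coefficients are evaluated at $\sigma$, and all the estimates are uniform in $\sigma$. We may assume $|z-\sigma|\leq2\delta$. Put $b_1=J\hat x=\frac32(1+\nu)bk$ and $b_2=bk-2b_1$. For a small $\delta_1>0$, let $\pi$ be the projection on $[\hat y-\delta_1,\hat y+\delta_1]$, and define the $C^1$ function
\[
\psi(y,z)=\int_{\hat y}^y\frac{d\xi}{\beta(z,\pi(\xi))}+\int_\sigma^z\left(b_2(\xi-\sigma)-\frac1{\beta(\xi,\hat y)}\right)d\xi .
\]
Along the frozen system,
\begin{equation}
\label{dissip}
\sum_ip_iu_i(s_i-y)-\frac{d\psi}{dt}=\beta(z,y)\psi_y-\sum_iu_iB_i,\qquad
B_i=(\psi_y-p_i)(s_i-y)+\psi_z(s_i-z).
\end{equation}
As $\psi$ is bounded, it suffices to show that $\beta(z,y)\psi_y-\sum_iu_iB_i\leq1$.

When $|y-\hat y|\leq\delta_1$, one has $\beta(z,y)\psi_y=1$. With $f=s_i-\sigma$, $\eta=y-\hat y$ and $\zeta=z-\sigma$,
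\[
B_i=G(s_i,y)+Jf^2(s_i-y)+(f-\zeta)(\psi_y+\psi_z).
\]
The function $\psi_y+\psi_z$ equals $b_2\zeta$ at $y=\hat y$, and its derivative in $y$ is $-\mu'(y)/(\mu(y)^2(z-y))$. It is thus $b_2\zeta-b\eta$ to first order. Put $g=f-\zeta$. Up to terms of third order in $(f,\eta,\zeta)$, which do not depend on $\delta_1$, the quantity $B_i$ equals
\[
\frac b{2k}(\eta-kf)^2+b_1f^2+g(b_2\zeta-b\eta)
=\frac b{2k}(\eta-kf-kg)^2+\left(b_1-\frac32bk\right)g^2+b_1\zeta^2 .
\]
This form is positive definite. We can therefore fix $\delta_1$ so that $B_i\geq0$ in this region for all small $\delta$.

When $|y-\hat y|>\delta_1$, take $\delta$ so small that $|\hat y(z)-\hat y|<\delta_1$. The concavity of $\beta(z,\cdot)$ gives $\beta(z,y)\psi_y\leq1$. Since $\beta(\sigma,\hat y\pm\delta_1)<\gamma(\sigma)$, one also has $\psi_y-p_i\geq c$ for small $\delta$. Hence $B_i\geq cx-C\delta$, with $c,C$ independent of $\delta$. If $cx\geq C\delta$, then $B_i\geq0$ for every $i$. Otherwise $\beta(z,y)=\mu(y)x=O(\delta)$, and $\beta(z,y)\psi_y-\sum_iu_iB_i\leq O(\delta)\leq1$.
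\qed

\begin{lemma}
\label{lem_far}
One has $H(s,\one)\leq\gamma(\max_is_i)$. If $N=2$ and $s_1\geq\max(s_2,\us)$, then
\[
H(s,(1,\rho))\leq\gamma(s_1)\qquad\mbox{for }1\leq\rho\leq1+c_0(s_1-s_2),\quad c_0=\frac{\gamma(\us)}{\bar u\bs^2}.
\]
\end{lemma}

\proof
The first claim follows from $\sum_iu_i(s_i-y)=dy/dt+\beta(z,y)\leq dy/dt+\gamma(z)$.

For the second one, we may assume $z\leq s_1+\delta$, with $\delta$ arbitrarily small. By convexity, $\gamma(z)\leq z\gamma(s_1)/s_1$ for $z\leq s_1$. Thus
\[
\gamma(z)\leq\gamma(s_1)-c_0\bs\,q\,(s_1-z)+O(\delta).
\]
Since $q(s_1-z)=dz/dt+u_2(s_1-s_2)$, the integrand in \eqref{defH} is at most
\[
\frac d{dt}(y-c_0\bs z)+\gamma(s_1)+\bs u_2\big(\rho-1-c_0(s_1-s_2)\big)+O(\delta),
\]
and the claim follows.
\qed

\section{Optimality of the quasi-steady-state strategy}
\label{sec_opt}

For $N=1$, Lemmas \ref{lem_lower} and \ref{lem_far} give $\dot s_1\geq-\gamma(s_1)$ along limit trajectories, with equality for the steady treatment. Hence $V^-=V^+=V_{\rm red}$: the reduction is exact for a perfectly mixed resource.

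For $N\geq2$, the gain of Lemma \ref{lem_cycle} competes with the loss ${\cal E}$ in \eqref{dW0}. Define the spectral gap of the network,
\[
\lambda=\min\Big\{Q(\phi) : \sum_ir_i\phi_i=0,\ \sum_ir_i\phi_i^2=1\Big\},\qquad Q(\phi)=\sum_{i<j}d_{ij}(\phi_i-\phi_j)^2,
\]
and the function
\begin{equation}
\label{Lambda}
\Lambda=\frac32\,\frac{\gamma\gamma''}{\gamma'}=\frac32\,k\,\mu(\hat y),
\end{equation}
so that $\kappa=\Lambda\gamma'/\gamma^2$. Let $V^\pm_\delta$ be defined as $V^\pm$, under the additional state constraint $|e|\leq\delta$. This constraint bears on the resource only. The controls and the state of the bioreactor need not be close to their steady values.

\begin{theorem}
\label{th_gap}
Let $s(0)=\sigma_0\one$ with $\sigma_0\in(\us,\bs]$, and let $\Lambda^\star=\max_{[\us,\sigma_0]}\Lambda$.
\begin{enumerate}[label=\roman{*}.]
\item If $\lambda<\Lambda^\star$, then $V^+\leq V^+_\delta<V_{\rm red}$ for every $\delta>0$.
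\item If $\lambda>\Lambda^\star$, then $V^-_\delta=V^+_\delta=V_{\rm red}$ for every small $\delta>0$.
\item There exists $\lambda_0$, independent of $D$, such that $V^-=V^+=V_{\rm red}$ whenever $\lambda\geq\lambda_0$.
\end{enumerate}
\end{theorem}

\proof
{\em i.} Choose $\sigma_1\in(\us,\sigma_0)$ and $\nu\in(0,1)$ with $\lambda<(1-\nu)\Lambda(\sigma_1)$. Let $\phi$ realize the minimum that defines $\lambda$, and put $\Phi=W_0+\tau$. We build a solution of \eqref{avg} from the cycles of Lemma \ref{lem_cycle} and from steady treatments. The vector fields are smooth, so Lemma \ref{lem_follow} provides controls that have this solution as their only limit trajectory.

Along the cycles, one has $\dot e=O(|e|)$, $\dot m=-\gamma(m)+O(|e|)$ and, by \eqref{dW0},
\begin{equation}
\label{dPhi}
\dot\Phi\leq\frac{\gamma'(m)}{\gamma(m)^2}\big(Q(e)-(1-\nu)\Lambda(m)v\big)+C|e|^3 .
\end{equation}
Along a steady treatment, $\dot\Phi={\cal E}=O(|e|^2)$.

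Steady treatments can be used to adjust $e$. Let $e^\star$ satisfy $\sum_ir_ie_i^\star=0$, and assume that $h_0=|e|+|e^\star|$ is small. Treat each patch $i$ in turn during the time $r_i(h_0+e_i-e_i^\star)/\gamma(m)$, computed from the starting state. The resulting state is $(m-h_0)\one+e^\star+O(h_0^2)$, and $\Phi$ has increased by $O(h_0^3)$. We call this a {\em round towards $e^\star$}.

For small $h>0$, proceed as follows.
\begin{enumerate}
\item Follow the cycles, with $e=0$, until $m=\sigma_1$. The function $\Phi$ remains equal to $T(\sigma_0)$.
\item Make a round towards $h\phi$.
\item Follow the cycles during a time $\tau_1$. The pair $(m,e/h)$ remains within $O(\tau_1+h)$ of $(\sigma_1,\phi)$. By \eqref{dPhi}, we can fix $\tau_1>0$ independently of $h$ so that $\dot\Phi\leq-ch^2$ and $m\geq(\us+\sigma_1)/2$.
\item Make two rounds towards $0$. Then $|e|=O(h^4)$.
\item Follow the cycles until the time $\tau_f$ at which $\max_is_i=\us-h^4$. By Gronwall's Lemma, $|e|$ remains $O(h^4)$. Hence $\Phi$ increases by at most $O(h^8)$, and $W_0(s(\tau_f))=O(h^4)$.
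\end{enumerate}
We obtain $\tau_f\leq T(\sigma_0)-c\tau_1h^2+O(h^3)$, with $|e|=O(h)$ throughout. The claim follows for small $h$.

\medskip

{\em ii.} Following the cycles with $e=0$ gives $V_\delta^+\leq T(\sigma_0)$. For the lower bound, fix $\lambda_1>\Lambda^\star$ and $\nu>0$ with $(1+\nu)\Lambda^\star<\lambda_1$. We find a value of $\delta$ that suits every $D$ with $\lambda\geq\lambda_1$. With $J$ as in Lemma \ref{lem_calib}, consider
\[
W(s)=W_0(s)-\frac{J(m)}3\sum_jr_je_j^3,\qquad m\in[\us,\sigma_0],\quad |e|\leq\delta .
\]
The weights $P_i=\partial_iW/r_i$ are
\[
P_i=p_i+J(m)v-\frac{J'(m)}3\sum_jr_je_j^3,\qquad p_i=\frac1{\gamma(s_i)}-J(m)e_i^2 .
\]
Thus $P=(1+(1+\nu)\kappa(m)v)\,p+O(|e|^3)$. Lemma \ref{lem_calib} with $\sigma=m$, and the homogeneity and Lipschitz continuity of $H$, give
\[
H(s,P)\leq1+(1+\nu)\kappa(m)v+C\delta v .
\]
On the other hand, $P_j-P_i=p_j-p_i=(\gamma'(m)/\gamma(m)^2+O(\delta))(s_i-s_j)$. For small $\delta$, it follows that
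\[
\sum_iP_i(Ds)_i\geq\left(\frac{\gamma'(m)}{\gamma(m)^2}-C\delta\right)Q(e)\geq\left(\frac{\gamma'(m)}{\gamma(m)^2}-C\delta\right)\lambda_1v ,
\]
where $C$ does not depend on $D$. By Lemma \ref{lem_lower}, $\dot W\geq-1$ along limit trajectories in this region, if $\delta$ is small enough. Since $T''<0$, one also has $W\leq T(m)-cv+C\delta v\leq T(m)$. A trajectory cannot enter ${\cal T}$ before $m$ has reached $\us$, and at that time $W\leq0$. Hence $V_\delta^-\geq W(\sigma_0\one)=T(\sigma_0)$.

\medskip

{\em iii.} Let $r_{\min}=\min_ir_i$. Along any solution of \eqref{slow},
\[
\tfrac12\dot v=\sum_ie_iu_i(y-s_i)-Q(e)\leq\bar u\bs\sqrt{v/r_{\min}}-\lambda v .
\]
As $v(0)=0$, we obtain $|e|\leq\bar u\bs/(\lambda r_{\min})$. For large $\lambda$, the constraint $|e|\leq\delta$ of point ii is thus always satisfied.
\qed

We now take $N=2$ and $d=d_{12}$, so that $\lambda=d/(r_1r_2)$. It is proved in \cite{RRR16} that the following strategy is optimal for the reduced problem, for every $d\geq0$. One applies the steady treatment to the more polluted patch until $s_1=s_2$, and one then takes $\alpha=r$, $y=\hat y(m)$. Let $\tau_\Delta$ be the duration of the first phase, and $\sigma_\Delta$ the common concentration at its end. The lower concentration does not decrease during this phase. Hence
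\begin{equation}
\label{Vtwo}
V_{\rm red}=\tau_\Delta+T(\sigma_\Delta)\qquad\mbox{on }(\us,\bs]^2 .
\end{equation}

\begin{theorem}
\label{th_two}
Let $N=2$ and $s(0)\in(\us,\bs]^2$.
\begin{enumerate}[label=\roman{*}.]
\item If $d<r_1r_2\max_{[\us,\sigma_\Delta]}\Lambda$, then $V^+<V_{\rm red}$. In particular, this holds for every such $s(0)$ when $d<r_1r_2\Lambda(\us)$.
\item There exists $d_0$, independent of $s(0)$, such that $V^-=V^+=V_{\rm red}$ whenever $d\geq d_0$.
\end{enumerate}
\end{theorem}

\proof
By Lemma \ref{lem_follow}, the first phase can be followed by any of the strategies in the proof of Theorem \ref{th_gap}. This proves point i, and also $V^+\leq V_{\rm red}$ for every $d$. It remains to bound $V^-$ for large $d$.

We work on $\Omega=\{s\in[0,\bs]^2 : m\geq\us\}$. By symmetry, we consider the side $g=s_1-s_2\geq0$. During the first phase,
\[
\dot g=-\gamma(s_1)/r_1-\lambda g,\qquad \dot m=-\gamma(s_1).
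\]
The mean $m$ therefore decreases by at most $\int_0^{\bs}r_1\gamma(\bs)(\gamma(\bs)+r_1\lambda\xi)^{-1}d\xi$, which is less than $\us/2$ for large $\lambda$. From any point of $\Omega$, the diagonal is then reached transversally, at a level $\sigma_\Delta\geq\us/2$. So $W=\tau_\Delta+T(\sigma_\Delta)$ is defined on $\Omega$, and is smooth on each closed side of the diagonal. Since $\dot m\leq-\gamma(m)$, one has $W\leq T(m)$.

Let $P_i=\partial_iW/r_i$. As $W$ decreases at unit rate during the first phase,
\begin{equation}
\label{HJ}
P_1\gamma(s_1)-\sum_iP_i(Ds)_i=1 .
\end{equation}
Together with $W(\sigma\one)=T(\sigma)$, this gives $P_1=P_2=1/\gamma$ on the diagonal. Hence $W$ is $C^1$. We claim that, for large $\lambda$,
\begin{equation}
\label{claim}
H(s,P)\leq P_1\gamma(s_1)\qquad\mbox{on }\Omega\cap\{g\geq0\}.
\end{equation}
Lemma \ref{lem_lower} and \eqref{HJ} then give $\dot W\geq-1$ along limit trajectories in $\Omega$. Since $W\leq0$ when $m=\us$, we obtain $V^-\geq W(s(0))=V_{\rm red}$ by \eqref{Vtwo}.

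To prove \eqref{claim}, follow the first phase backward in time from the diagonal. The weights satisfy the adjoint equations
\[
r_1P_1'=-\gamma'(s_1)P_1+d(P_2-P_1),\qquad r_2P_2'=d(P_1-P_2).
\]
They remain positive, and $\rho=P_2/P_1$ satisfies
\[
(\log\rho)'=\frac{\gamma'(s_1)}{r_1}-d(\rho-1)\left(\frac1{r_1}+\frac1{r_2\rho}\right).
\]
Thus $\rho\geq1$, and $d(\log\rho)/dg\leq\gamma'(s_1)/(\gamma(s_1)+r_1\lambda g)$. Between a point $s\in\Omega$ and the diagonal, the first concentration stays in $[s_*,s_1]$, where $s_*=\max(s_2,\us/2)$. At the point $s$ we therefore have
\begin{equation}
\label{rho}
0\leq\log\rho\leq\int_0^g\frac{\gamma'(s_1)\,d\xi}{\gamma(s_*)+r_1\lambda\xi}.
\end{equation}
The right-hand side decreases with $\lambda$. For $\lambda\geq\lambda_1$, it is at most
\[
\frac{\gamma'(s_1)}{\gamma(s_1)}\,g+(C-c\lambda_1)g^2+C_{\lambda_1}g^3,
\]
where $c$ and $C$ do not depend on $\lambda_1$. For small $g$, Lemma \ref{lem_calib} with $\sigma=s_1$ and $\nu=1$ gives $H(s,(1,\rho^\star))\leq\gamma(s_1)$, where
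\[
\rho^\star=\gamma(s_1)\left(\frac1{\gamma(s_2)}-J(s_1)g^2\right),\qquad
\log\rho^\star\geq\frac{\gamma'(s_1)}{\gamma(s_1)}\,g-Cg^2 .
\]
Choose $\lambda_1$ large, and then $g_1>0$ small, so that $1\leq\rho\leq\rho^\star$ for $g\leq g_1$ and $\lambda\geq\lambda_1$. Since $H(s,\one)\leq\gamma(s_1)$ and $H(s,\cdot)$ is convex, \eqref{claim} holds for $g\leq g_1$.

Finally, the right-hand side of \eqref{rho} tends to $0$ uniformly as $\lambda\to+\infty$. For large $\lambda$ one has $\rho\leq1+c_0g_1$, and Lemma \ref{lem_far} gives \eqref{claim} for $g\geq g_1$.
\qed

\begin{remark}
In \cite{RRR16}, the flows are restricted by $q\leq\mu(\sum_iu_is_i/q)$, so that the steady state is defined. All the controls constructed in this section satisfy this restriction. Theorems \ref{th_gap} and \ref{th_two} thus remain true if it is imposed. The controls of the next section respect the capacity $\bar u$ but not this restriction.
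\end{remark}

\section{Study of the minimal time for small thresholds}
\label{sec_time}

We now measure how large the gain can be. Fix $\sigma_0\in(0,\bs]$ and take $s(0)\in[\sigma_0,\bs]^N$. Order the patches so that $r_1\geq\dots\geq r_N$, put $r_{N+1}=0$, and define
\[
\Theta=\max_{1\leq i\leq N}\frac{r_i^2}{r_{i+1}+\us},\qquad L=\log\frac1{\us},\qquad u_0=\mu(\bs).
\]
In this section, the constants and the smallness required of $\us$ depend only on $N,\mu,\sigma_0,\bs$, unless otherwise stated. In particular, they do not depend on $r$, $D$ or $\bar u$. Notice that $\Theta\geq1/(2N^2)$.

The following cycle uses a little water from a polluted patch $j$ to clean a patch $i$ at an exponential rate. It resembles the operation of a sequencing batch reactor (see \cite{M99}).

\begin{lemma}
\label{lem_feast}
Let $i\neq j$, $h\in(0,1]$, and let $\us$ be small. There exists a continuous family of cycles on $\{s\in[0,\bs]^N : s_j\geq\sigma_0/2\}$, with a constant period $t_p\leq CL/h$, that uses only the pumps $i$ and $j$ and satisfies
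\[
a_i\geq\frac{1-\exp(-1)}{t_p}\left(s_i-\frac{\us}8\right),\qquad |a_j|\leq\frac{\bs h}{t_p}.
\]
\end{lemma}

\proof
Let $A=128/(\mu'(\bs)\sigma_0)$. One period consists of three steps:
\begin{enumerate}
\item {\em feed}: $u_j=u_0$ during the time $h/u_0$,
\item {\em rest}: $u=0$ during the time $AL/h$,
\item {\em rinse}: $u_i=u_0$ during the time $1/u_0$.
\end{enumerate}
The linear equation of $z$ has a unique periodic solution. During the rest, it is equal to a constant $z_0\geq(1-\exp(-h))s_j\geq\sigma_0h/4$. With this $z$, the equation of $x$ is scalar and preserves $0\leq x\leq z$.

Suppose that $x\in[z_0/16,z_0]$ when the rest begins. During the rest, $x$ does not decrease, so $dy/dt\leq-\mu'(\bs)z_0y/16$. At its end,
\[
y\leq z_0\exp(-2L)=z_0\us^2\leq\min(z_0/2,\us/8).
\]
The rinse and the next feed pump a volume $1+h\leq2$. The next rest thus begins with $x\geq\exp(-2)z_0/2\geq z_0/16$. The return map sends $[z_0/16,z_0]$ into itself, and has a fixed point. This cycle is unique (see the Appendix), so it depends continuously on $s$ by compactness.

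During the rinse, $d(s_i-y)/dt\geq-u_0(s_i-y)$, and initially $s_i-y\geq s_i-\us/8$. Integration gives the bound on $a_i$. The bound on $a_j$ follows from $|s_j-y|\leq\bs$.
\qed

The next lemma limits the efficiency of any such procedure.

\begin{lemma}
\label{lem_entropy}
Let $\sigma_1>0$, $p(\sigma)=(1+\sigma/\sigma_1)^{-1/2}$ and $F(\sigma)=\int_0^\sigma p$. Put $R=\mu(y)x$ and
\[
E=\sum_ir_iF(s_i)+\epsilon\big(F(z)-4xp(z)\big).
\]
Along every solution of \eqref{fast}--\eqref{slow}, one has $\dot E\geq-C\sigma_1^{1/2}R^{3/4}$.
\end{lemma}

\proof
The function $p$ is decreasing, $\sigma p(\sigma)$ is increasing, and $-\sigma p'(\sigma)\leq p(\sigma)/2$. A direct computation gives
\[
\dot E=\sum_ip(s_i)(Ds)_i-4Rp(z)+\sum_iu_i\Big[(p(z)-p(s_i))(s_i-y)+3xp(z)-4xp'(z)(s_i-z)\Big].
\]
The first sum is non-negative, because $p$ is decreasing. In the bracket, the last term is at least $4xzp'(z)\geq-2xp(z)$. The first term is non-negative unless $y<s_i<z$, and in that case
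\[
(p(s_i)-p(z))(s_i-y)\leq s_ip(s_i)-s_ip(z)\leq(z-s_i)p(z)\leq xp(z).
\]
The bracket is thus non-negative, and $\dot E\geq-4Rp(z)$. We conclude with $p(z)\leq(\sigma_1/z)^{1/2}$ and $R\leq\mu'(0)z^2/4$.
\qed

\begin{theorem}
\label{th_order}
There exist $c,C>0$ such that the following properties hold for small $\us$.
\begin{enumerate}[label=\roman{*}.]
\item For every network, $V^-\geq c\,\Theta$.
\item If $\sum_{i<j}d_{ij}\leq c\,\us/(\Theta L^3)$, then $V^+\leq C\,\Theta L^3$.
\item If $D=0$ and $r$ is fixed, then $V^-/V_{\rm red}$ and $V^+/V_{\rm red}$ tend to $r_N^2$ as $\us\to0$.
\end{enumerate}
\end{theorem}

\proof
{\em i.} Fix $i$, and put $M=(12+2N\bs)(r_{i+1}+\us)$. We have to show that $V^-\geq cr_i^2/M$. By \eqref{balance}, $V^-\geq(\sigma_0-\us)/\gamma(\bs)$, which suffices when $M>\sigma_0$.

Suppose $M\leq\sigma_0$, and apply Lemma \ref{lem_entropy} with $\sigma_1=M/r_i$ to a solution that reaches ${\cal T}$ at time $\tau_f$. At some earlier time $\tau_0$, one has $m=M$. The patches $j>i$ contain a mass of at most $N\bs r_{i+1}\leq M/2$. At time $\tau_0$, the patches $j\leq i$ therefore contain a mass of at least $M/2$. They also satisfy $s_j\leq\sigma_1$, so that $F(s_j)\geq s_j/\sqrt2$. Hence
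\[
\sum_jr_jF(s_j(\tau_0))\geq\frac M3,\qquad \sum_jr_jF(s_j(\tau_f))\leq\us\leq\frac M{12}.
\]
Moreover, $\int_{\tau_0}^{\tau_f}R\,d\tau\leq M+\epsilon\bs$ by \eqref{balance}. Lemma \ref{lem_entropy} and H\"older's inequality give
\[
\frac M4-O(\epsilon)\leq C\left(\frac M{r_i}\right)^{1/2}(M+\epsilon\bs)^{3/4}\,\tau_f^{1/4}.
\]
Letting $\epsilon\to0$, we obtain $V^-\geq cr_i^2/M$.

\medskip

{\em ii.} Let $n\geq1$ be the smallest index such that $\bs\sum_{j>n}r_j\leq\us/8$. Then $r_{n+1}\leq\us/(8\bs)$, and $r_{i+1}\geq\us/(8N\bs)$ for $i<n$. Consequently,
\begin{equation}
\label{volumes}
\frac{r_i^2}{r_{i+1}}\leq C\Theta\quad(i<n),\qquad \frac{r_n^2}{\us}\leq C\Theta .
\end{equation}
We clean the patches from the largest to the smallest, each with the help of the next one.
\begin{itemize}
\item Stage $i$, for $i=1,\dots,n-1$: follow the cycles of Lemma \ref{lem_feast} with $j=i+1$ and $h=\sigma_0r_{i+1}/(16\bs r_iL)$, during the time $4r_it_pL\leq CL^3r_i^2/r_{i+1}$.
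\item Stage $n$: apply the steady treatment to patch $n$ during the time $32r_n^2/(\mu'(\bs)\us)$.
\item Mixing stage: take $u_i=u_0r_i$ for every $i$, during the time $2L/u_0$.
\end{itemize}
These are slow times, and by \eqref{volumes} their sum is at most $C\Theta L^3$. Let $I_i$ be the integral of $|(Ds)_i|$ over the treatment. If the constant $c$ in the statement is small enough, then $\sum_iI_i\leq\us/16$ and $I_{i+1}\leq\sigma_0r_{i+1}/8$ for $i<n$.

Consider a solution of \eqref{avg} for the first $n$ stages. For $i<n$, patch $i+1$ is not pumped before stage $i$, and this stage removes from it a mass of at most $4\bs hr_iL=\sigma_0r_{i+1}/4$. Thus $s_{i+1}\geq5\sigma_0/8$ during stage $i$, and Lemma \ref{lem_follow} applies. Since $4(1-\exp(-1))>2$, the bound on $a_i$ gives
\[
r_is_i\leq r_i(\us/8+\bs\us^2)+I_i
\]
from the end of stage $i$ to the end of stage $n$.

During stage $n$, the mass $w=r_ns_n$ satisfies $\dot w\leq-\mu'(\bs)w^2/(4r_n^2)+|(Ds)_n|$. By comparison, after a time $\tau$ in this stage, $w\leq4r_n^2/(\mu'(\bs)\tau)+I_n$. At its end, $w\leq\us/8+I_n$. Adding the patches $j>n$, we obtain
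\[
m\leq3\us/8+\bs\us^2+\sum_iI_i\leq\us/2 .
\]
During the mixing stage, the full system reads $\dot s_i=u_0(y-s_i)+(Ds)_i/r_i$. The difference $\max_is_i-\min_is_i$ thus decays at least at the rate $u_0$, and ends below $\bs\us^2$. By \eqref{balance}, $m$ increases by at most $\epsilon\bs$. The target is therefore reached for small $\epsilon$.

\medskip

{\em iii.} Here the constants may depend on $r$. Recall that $V_{\rm red}=W_0\sim4/(\mu'(0)\us)$. By Lemmas \ref{lem_lower} and \ref{lem_far}, limit trajectories satisfy
\[
\dot m\geq-\gamma(\max_is_i)\geq-\frac{\mu'(0)m^2}{4r_N^2},\qquad\mbox{whence}\qquad
V^-\geq\frac{4r_N^2}{\mu'(0)}\left(\frac1{\us}-\frac1{\sigma_0}\right).
\]
Conversely, apply the strategy of point ii with $\us^2$ in place of $\us$, for which $n=N$. Stop stage $N$ as soon as $r_Ns_N=\us-2\us^2$. Then $m\leq\us-\us^2$, and the mixing stage leads to the target. Stage $N$ lasts
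\[
r_N\int_{(\us-2\us^2)/r_N}^{\bs}\frac{d\xi}{\gamma(\xi)}+O(1)\sim\frac{4r_N^2}{\mu'(0)\us},
\]
and the other stages last $O(L^3)$.
\qed

By \eqref{Vred}, the reduced problem sees no benefit in dividing a homogeneous resource into compartments. The full problem behaves very differently.

\begin{corollary}
\label{cor_design}
For small $\us$, the infima being taken over all the networks $(r,D)$ with $N$ patches,
\[
c\,\us^{-1/(2^N-1)}\leq\inf V^-\leq\inf V^+\leq C\,\us^{-1/(2^N-1)}\log^3(1/\us).
\]
The upper bound holds for $D=0$ and $r_i$ proportional to $\us^{(2^{i-1}-1)/(2^N-1)}$.
\end{corollary}

\proof
For these volumes, the ratios $r_i^2/r_{i+1}$ ($i<N$) and $r_N^2/\us$ are at most $\us^{-1/(2^N-1)}$. So is $\Theta$, and Theorem \ref{th_order} gives the upper bound.

For arbitrary volumes, put $w_i=(r_i+\us)/(4\Theta)$. Since $\us\leq\Theta$, one has
\[
(r_i+\us)^2\leq2r_i^2+2\us^2\leq4\Theta(r_{i+1}+\us),
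\]
that is, $w_i^2\leq w_{i+1}$. Hence $\us/(4\Theta)=w_{N+1}\geq w_1^{2^N}\geq(4N\Theta)^{-2^N}$. This gives $\Theta\geq c\,\us^{-1/(2^N-1)}$, and the lower bound follows from Theorem \ref{th_order}.
\qed

\begin{remark}
A final phase of mixing also appears in the synthesis of \cite{RR19}. Here the speed-up does not rely on it. If the last patch is simply treated down to the threshold, stage $N$ lasts about $4r_N/(\mu'(0)\us)$. This still gives the ratio $r_N$ in point iii of Theorem \ref{th_order}.
\end{remark}

\section{Illustration with the Monod function}

For $\mu(y)=\mu_{\max}y/(K_s+y)$ and $w=\sqrt{1+\sigma/K_s}$, one has $\hat y=K_s(w-1)$ and $k=1/(2w)$. Formula \eqref{Lambda} gives
\[
\Lambda(\sigma)=\frac34\,\mu_{\max}\,\frac{w-1}{w^2}.
\]
This function reaches its maximum $3\mu_{\max}/16$ at $\sigma=3K_s$. We note the following consequences.
\begin{itemize}
\item If $\lambda>3\mu_{\max}/16$, the homogeneous treatment is locally optimal for every initial concentration and every threshold.
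\item With the values $\mu_{\max}=K_s=\us=1$, $r_1=0.3$ and $s(0)=(4,4)$ of \cite{RRR16}, the critical diffusion is $d=0.21\times3/16\approx0.039$. The values $d=0.1$ and $d=10$ simulated there lie above it.
\item With the same volumes and $d=0$, the minimal time for small thresholds is asymptotically $9\%$ of the reduced one.
\item For a chain of $N$ equal patches with $d_{i,i+1}=d$, one has $\lambda=4Nd\sin^2(\pi/(2N))$. For any fixed $d$, the homogeneous treatment is not optimal when the chain is long enough.
\end{itemize}

\section{Conclusion}

The quasi-steady-state reduction gives the right minimal time for one patch, and for two polluted patches under strong diffusion. Under weak diffusion it does not, because a contrast between patches can be exploited by alternating the pumps. Two practical rules follow:
\begin{enumerate}
\item before keeping a resource homogeneous, one should compare its spectral gap with $\frac32\gamma\gamma''/\gamma'$, which depends only on the steady performance of the bioreactor;
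\item when the threshold is low, it pays to isolate a small part of the polluted water, to use it as a feed for the biomass, and to treat it last.
\end{enumerate}
All the results concern the limit $\epsilon\to0$ with the other data fixed. In particular, the bioreactor has to be small compared to the smallest patch. We have not proved that $V^-=V^+$ in every regime. We have also left open whether local optimality is global for $\Lambda^\star<\lambda<\lambda_0$, and the exact power of the logarithm in Theorem \ref{th_order}.

\section*{Appendix}

\noindent{\em Proof of Lemma \ref{lem_lower}.}
Let $\tau$ be an interior time at which the limit trajectory is differentiable. Fix $p$ and $\ell$, and let $H_\ell$ be the supremum in \eqref{defH} at the point $s(\tau)$. Cut $[\tau,\tau+h]$ into intervals of slow length $\epsilon\ell$, with a remainder of smaller length. On each interval, compare the approximating solution with the solution of the system frozen at $s(\tau)$ that has the same control and the same initial $(y,x)$. By Gronwall's Lemma, they differ by at most $C_\ell(h+o(1))$ as $\epsilon\to0$. Summing over the intervals, using \eqref{slow} and passing to the limit, we obtain
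\[
\int_\tau^{\tau+h}\sum_ip_i\big((Ds)_i-r_i\dot s_i\big)\leq h\,(H_\ell+C_\ell|p|h).
\]
We divide by $h$, let $h\to0$, and then let $\ell\to+\infty$.
\qed

\noindent{\em Proof of Lemma \ref{lem_follow}.}
Let $(y^\star,x^\star)$ be the cycle at $s\in K$, and $z^\star=x^\star+y^\star$. By compactness, there exists $x_0>0$ such that $x^\star\geq2x_0$ on all the cycles, and $x(0)\geq x_0$ for small $\epsilon$. The periods and the volumes pumped in one period are also bounded above and away from zero.

Consider first another solution of the frozen system, with the same control and with $x>0$. By \eqref{balance}, $|z-z^\star|\leq C\exp(-ct)$. The function $w=\log(x/x^\star)$ satisfies
\[
\frac{dw}{dt}=\mu(y)-\mu(y^\star)=\mu'(\xi)\big(z-z^\star-x^\star(\exp(w)-1)\big)
\]
for some $\xi\in[0,\bs]$. Hence, almost everywhere,
\[
\frac{d|w|}{dt}\leq C\exp(-ct)-c\,\big(1-\exp(-|w|)\big).
\]
It follows that $w\to0$, uniformly for $s\in K$ and for initial points with $x\geq x_0$. The same argument shows that a given periodic control $u\not\equiv0$ has at most one cycle at a given $s$.

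Given $\nu>0$, we can thus choose an integer $n$ with the following property, for all $s\in K$ and all initial points with $x\geq x_0$. After $n$ periods of the frozen system one has $x\geq3x_0/2$, and the average of $u_i(s_i-y)$ over these periods is within $\nu$ of $a_i(s)$.

Now follow the family in the full system, as long as $s\in K$, and group the periods into blocks of $n$. During a block, $s$ moves by $O(\epsilon)$. By the continuity of the family and the compactness of $K$, the duration of the block and its control (in $L^1$) are uniformly within $o(1)$ of those of the system frozen at the start of the block. By Gronwall's Lemma, so is $(y,x)$. For small $\epsilon$, a block that starts with $x\geq x_0$ therefore ends with $x\geq x_0$, and its average removal rates are within $2\nu$ of $a(s)$. By induction, this holds for every block. Inside a block, $x\geq x_0\exp(-Cn)$, and one fixed value of $\nu$ gives the uniform bound on $x$.

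Summing \eqref{slow} over the blocks, and letting $\epsilon\to0$ and then $\nu\to0$, shows that limit trajectories solve \eqref{avg} up to the limit of the exit times from $K$. If these exit times were at most $\tau_1$ along a sequence $\epsilon\to0$, a solution of \eqref{avg} would meet the relative boundary of $K$ on $[0,\tau_1]$, which is excluded.
\qed

\end{document}
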